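# Rational curves on root stacks of Deligne–Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $k$ be an algebraically closed field of characteristic $p>0$ and let $q$ be a power of $p$. Let $X$ be a flag variety over $k$ of Picard rank $1$ and dimension at least $2$. Let $D$ be the boundary of the open Deligne–Lusztig variety of Hermitian type in $X$, or a general $q$-bic divisor of $X$. We prove that the $m$-th root stack of $X$ along $D$ is rationally connected for *every* $m$. In particular, for all $n\ge 2$ and all $m$, the equation $f_0^{q+1}+\cdots+f_n^{q+1}=g^m$ has a solution with $f_0,\ldots,f_n$ coprime, algebraically independent forms. The unirationality theorems of Shioda and Katsura for Fermat varieties require the exponent to divide some $p^a+1$. Here there is no condition on $m$. The main tool is a Frobenius map along the lines of $X$.

## 1. Introduction

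Let $p$ be a prime and let $q$ be a power of $p$. Let $k$ be an algebraically closed field of characteristic $p$. We study rational curves that meet a given divisor only with contact orders divisible by a given integer.

Let $X$ be a smooth, projective variety over $k$, let $D$ be an effective divisor on $X$, and let $m\ge 1$. By an *$m$-curve* of $(X,D)$ we mean a morphism $f:\mathbb P^1\to X$ whose image is not contained in $D$ and for which all coefficients of $f^*D$ are divisible by $m$. Such a curve lifts to the $m$-th *root stack* of $X$ along $D$ (see [Cad]). Following Campana [Cam], we say that $(X,D,m)$ is *rationally connected* if two general points of $X$ lie on an $m$-curve.

A *$q$-bic form* on a $k$-vector space $V$ is a biadditive map $\beta:V\times V\to k$ such that $\beta(ay,bz)=a^qb\,\beta(y,z)$ for $a,b\in k$. We put $h(y):=\beta(y,y)$. This is a homogeneous polynomial of degree $q+1$.

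**1.1. On $q$-bic divisors of flag varieties.** Let $G$ be a simply connected, almost simple group over $k$ of rank at least $2$. We fix a Borel subgroup $B$, a maximal torus of $B$, and a simple root $\alpha$ with reflection $s$. Let $V$ be the Weyl module whose highest weight is the fundamental weight $\omega$ attached to $\alpha$. Let $v\in V$ be a highest weight vector and let $P$ be the maximal parabolic subgroup that fixes $[v]$. Let
$$X:=G/P\subset \mathbb P(V),\qquad n:=\dim X .$$
Projective spaces, Grassmannians, quadrics of dimension at least $3$, and all other flag varieties of Picard rank $1$ arise in this way, except for $\mathbb P^1$.

Let $E_0\subset V$ be the plane spanned by $v$ and $sv$. Let $Q\supset B$ be the parabolic subgroup whose Levi subgroup has as simple roots $\alpha$ and the simple roots orthogonal to $\alpha$. It stabilizes $E_0$, cf. Subsection 2.3. Thus each point of $M:=G/Q$ defines a plane $E\subset V$ for which $\mathbb P(E)$ is a line of $X$. We write $E\in M$.

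Let $\beta$ be a $q$-bic form on $V$ and let $D\subset X$ be the zero scheme of $h$.

**1.1.1. Definition.** We say that $\beta$ is *admissible* if the following three conditions hold.

**(i)** The restriction of $\beta$ to a general $E\in M$ is non-degenerate.

**(ii)** The set $M_{\rm bad}$ of those $E\in M$ for which $h|_E$ is the $(q+1)$-th power of a linear form (possibly $0$) has codimension at least $2$ in $M$.

**(iii)** The set $\Sigma$ of those $[y]\in X$ such that $\beta(E,y)=0$ for all $E\in M$ containing $y$ has codimension at least $3$ in $X$.

Proposition 2.5.1 gives two kinds of admissible forms. The first is the form attached to the contravariant form of $V$. For it, $X\setminus D$ is a Deligne–Lusztig variety, and for $X=\mathbb P^n$ the divisor $D$ is the Hermitian hypersurface $\sum y_i^{q+1}=0$. The second is a general $q$-bic form on $V$. For it, $D$ is smooth.

**1.2. Main Theorem.** *Suppose that $\beta$ is admissible.*

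**(a)** *Let $m$ be prime to $p$. Then there exist a smooth, rational, simply connected, quasi-projective variety $Z$ which carries a very free curve $\mathbb P^1\to Z$, and a dominant morphism $t:Z\to X$ such that $t^*D$ is divisible by $m$.*

**(b)** *For all $m\ge 1$ and $r\ge 1$, any $r$ general points of $X$ lie on an $m$-curve of $(X,D)$. In particular, $(X,D,m)$ is rationally connected for every $m$.*

**1.3. Corollary.** *Let $n\ge 2$ and $m\ge 1$. Then there exist forms $f_0,\ldots,f_n,g\in k[x_0,\ldots,x_n]$ such that the $f_i$ have the same degree, have no common factor, are algebraically independent, and satisfy*
$$f_0^{q+1}+f_1^{q+1}+\cdots+f_n^{q+1}=g^m .$$

Let $\iota$ be the index of $X$, so that $\mathcal O(-K_X)=\mathcal O_X(\iota)$.

**1.4. Corollary.** *Suppose that $\beta$ is admissible and that $D$ is reduced. Then the cyclic cover $X_\beta\to X$ defined by $z^{q+1}=h$ is unirational. If $\beta$ is general and $q>\iota$, then $X_\beta$ is smooth and its canonical bundle is ample.*

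**1.5. On literature and motivation.** Suppose that $D$ is smooth and that $K_X+D$ is ample. For large $m$ the canonical class $K_X+(1-\frac1m)D$ of the root stack is ample as well. In characteristic $0$ this implies that the $m$-curves do not cover $X$. In characteristic $p$, inseparable maps invalidate the argument, and one is led to the following problem.

**(\*)** *If $K_X+D$ is ample, is there at least one $m$ prime to $p$ for which $(X,D,m)$ is not rationally connected?*

The answer is yes in dimension $1$, cf. Subsection 5.2. The classical examples also point to a positive answer. Shioda proved that the Fermat surface of degree $q+1$ is unirational [Sh]. Shioda and Katsura proved that the Fermat surface of degree $m\ge 4$ prime to $p$ is unirational *only* if $m$ divides some $p^a+1$ [SK]. Shimada extended Shioda's construction to certain complete intersections [Shm].

The Main Theorem answers (\*) in the negative in every characteristic and in every dimension $n\ge 2$: take the Hermitian hypersurface in $\mathbb P^n$ with $q>n$. Problem (\*) is not a named conjecture, and we do not know where it has been stated in print. For the Hermitian curve in $\mathbb P^2$, the case $m\mid q+1$ is Shioda's theorem. We know of no earlier result that covers all $m$.

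The following ideas come from elsewhere.

– The map $\varphi$ of Section 3 is a relative form of the purely inseparable maps used by Deligne and Lusztig in the proof of [DL, Thm. 1.6]. Broué and Michel organized those maps into actions of braid monoids [BM].

– The map exists because non-degenerate $q$-bic forms have no moduli. This property characterizes Hermitian hypersurfaces in [Be]. We use the terminology of Cheng [Che].

– Church uses partial Frobenius maps of product-quotient surfaces to simplify rational curves, and so to obstruct unirationality [Chu]. We iterate such a map in the opposite direction, in order to raise contact orders.

**1.6. On contents.** The proof has two steps. The first step constructs a map $\varphi$ on the variety of pointed lines of $X$ and computes the pull-back of $D$ under its iterates (Theorem 3.1). New contact appears only with multiplicity $1+q+\cdots+q^{\nu-1}$, and this number can be made divisible by any $m$ prime to $p$. The second step alternates $n$ times between choosing a new line and applying $\varphi^\nu$, and shows that one reaches a general point of $X$ (Proposition 3.3 and Subsections 4.1 to 4.3).

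Section 2 contains preliminaries. Corollaries 1.3 and 1.4 are proved in Subsections 4.4 and 4.5. Section 5 gives an example and the limits of the Main Theorem.

## 2. Preliminaries

**2.1. Conventions and notations.** Varieties are irreducible. We denote by $\mathbb P(V)$ the variety of lines in $V$. The empty set has infinite codimension. An open subset of a variety is *big* if its complement has codimension at least $2$. The inverse image of a big open subset under a flat morphism of varieties is big. For $j\ge 1$ let
$$c_j:=1+q+\cdots+q^{j-1}.$$
If $m$ is prime to $p$ and $j$ is a multiple of the order of $q$ modulo $m(q-1)$, then $m$ divides $c_j$.

**2.2. On $q$-bic forms in two variables.** Let $R$ be a $k$-algebra and let $A\in M_2(R)$. For a column $y\in R^2$, let $y^{(q)}$ be the column of $q$-th powers of its entries. We put
$$\beta(y,z):=(y^{(q)})^{\rm t}Az,\qquad h(y):=\beta(y,y),\qquad \delta:=\det A,\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
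Thus $\det(y,z)=y^{\rm t}Jz$. Let $T:R^2\to R^2$ be the $q$-linear map given by $Ty:=JA^{\rm t}y^{(q)}$. As $J^{\rm t}J=1$, it is characterized by the identity
$$\det(Ty,z)=\beta(y,z).\tag{1}$$

**2.2.1. Lemma.** **(a)** *For $j\ge 1$ we have $h(T^jy)=\delta^{c_j}h(y)^{q^j}$.*

**(b)** *If $R$ is an algebraically closed field and $\delta\ne 0$, then $T$ induces a bijection of $\mathbb P^1(R)$.*

**(c)** *Suppose that $R$ is an algebraically closed field, that $\delta=0$, and that $h$ is not the $(q+1)$-th power of a linear form. Then ${\rm Ker}(T)$ and ${\rm Im}(T)$ are distinct lines, and ${\rm Im}(T)=\{z\mid\beta(R^2,z)=0\}$.*

*Proof:* As $AJA^{\rm t}=\delta J$, we have
$$\beta(z,Ty)=(z^{(q)})^{\rm t}AJA^{\rm t}y^{(q)}=\delta\det(z,y)^q .$$
Taking $z=Ty$ and using (1), we get $h(Ty)=\delta h(y)^q$. Part (a) follows by induction, as $c_{j+1}=1+qc_j$. Part (b) is clear.

In (c) the matrix $A$ has rank $1$. Thus $\beta(y,z)=\ell_1(y)^q\ell_2(z)$ for non-zero linear forms $\ell_1$ and $\ell_2$. By hypothesis they are not proportional. From (1) we get ${\rm Ker}(T)={\rm Ker}(\ell_1)$ and ${\rm Im}(T)={\rm Ker}(\ell_2)$. $\square$

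**2.3. The family of lines.** The plane $E_0$ is the sum of the weight spaces of weights $\omega$ and $\omega-\alpha$. It is stable under $B$, and the subgroup $\mathbf{SL}_2$ attached to $\alpha$ acts on it by the standard representation. If a simple root $\alpha'$ is orthogonal to $\alpha$, then the root group of $-\alpha'$ fixes $v$ and commutes with this $\mathbf{SL}_2$. Thus $Q$ stabilizes $E_0$ and acts transitively on $\mathbb P(E_0)$.

Let $\mathcal E\subset V\otimes\mathcal O_M$ be the resulting subbundle of rank $2$ and let $N:=(\det\mathcal E)^{-1}$. Let
$$U:=\mathbb P(\mathcal E)=G/(P\cap Q).$$
Its points are pairs $([y],E)$ with $y\in E$. We have projections $\pi:U\to M$ and $e:U\to X$. The morphism $e$ is a Zariski locally trivial fibration with fibre $\Phi:=P/(P\cap Q)$. This fibre is a flag variety, so it is smooth, projective, rational, and simply connected.

**2.3.1. Fact.** **(a)** *Let $x\in X$ and $j\ge 1$. Each non-zero section of $\pi^*N^{j}$ over $e^{-1}(x)$ vanishes along a non-empty divisor.*

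**(b)** *If a non-empty subset of $U(k)$ is a union of fibres of $e$ and also a union of fibres of $\pi$, then it is $U(k)$.*

*Proof:* To prove (a) we can assume that $x=[v]$. The restriction of $\pi^*N$ to $\Phi$ is the pull-back of $\mathcal O(1)$ under the morphism $\Phi\to\mathbb P(V/kv)$ that maps $E$ to $E/kv$. As the rank of $G$ is at least $2$, there is a simple reflection $s'$ adjacent to $s$. It is represented in $P$, and $s'E_0\ne E_0$. Thus the morphism is non-constant, and no positive power of $\pi^*N$ is trivial on $\Phi$. Part (b) holds because $P$ and $Q$ generate $G$. $\square$

**2.4. Very free curves.** Let $Z$ be a smooth, quasi-projective variety. A morphism $f:\mathbb P^1\to Z$ is *very free* if $f^*T_Z$ is ample. We use two standard facts from [Ko, Ch. II, Prop. 3.7 and Ch. IV, Sect. 3].

– A smooth, projective, rational variety carries a very free curve.

– A general deformation of a very free curve is very free and avoids any given closed subset of codimension at least $2$.

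**2.4.1. Lemma.** *Suppose that $Z$ carries a very free curve $f$.*

**(a)** *Each Zariski locally trivial fibration $\bar Z\to Z$ with fibre $\Phi$ carries a very free curve, and so does each big open subset of $\bar Z$.*

**(b)** *Any $r$ general points of $Z$ lie in the image of a morphism $\mathbb P^1\to Z$.*

*Proof:* The variety $S:=\mathbb P^1\times_Z\bar Z$ is smooth, projective, and rational. Let $g:\mathbb P^1\to S$ be very free. Its composite $g_0$ with $S\to\mathbb P^1$ is non-constant. Let $\bar g$ be its composite with $S\to\bar Z$.

Let $L$ be a line bundle that is a quotient of $\bar g^*T_{\bar Z}$. If $g^*T_S\to L$ is non-zero, then $\deg L>0$. Otherwise the relative tangent bundle of $\bar Z\to Z$ maps to $0$ in $L$. Then $L$ is a quotient of the ample bundle $g_0^*f^*T_Z$, and again $\deg L>0$. Thus $\bar g$ is very free. A general deformation of it lies in a given big open subset. This proves (a).

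By composing $f$ with a self-map of $\mathbb P^1$ of large degree, we can assume that $H^1(\mathbb P^1,f^*T_Z(-r))=0$. Then the evaluation morphism ${\rm Hom}(\mathbb P^1,Z)\to Z^r$ at $r$ distinct points is smooth at $f$. Thus its image contains a dense open subset. This proves (b). $\square$

**2.5. Admissible forms.** We endow $G$ and $V$ with their split $\mathbb F_p$-structures, with $v$ rational. We denote the $q$-th power Frobenius maps by $g\mapsto g^{(q)}$ and $y\mapsto y^{(q)}$, and we represent the Weyl group in $G(\mathbb F_p)$.

Let $\tau$ be the transposition of $G$. It is an involutive antiautomorphism that fixes the maximal torus pointwise and interchanges opposite root groups. Let $(\,,)$ be the contravariant form of $V$. It is symmetric and bilinear, distinct weight spaces are orthogonal, $(v,v)=1$, and $(gy,z)=(y,\tau(g)z)$. See [Ja, Part II, 1.16 and 8.17]. We put
$$\beta_0(y,z):=(y^{(q)},z),\qquad F(g):=\tau(g^{(q)})^{-1},\qquad \lambda(g):=F(g)^{-1}g .$$
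By Lang's theorem, $\lambda:G\to G$ is finite, étale, and surjective (see [La]). We have
$$\beta_0(gy,gz)=(y^{(q)},\lambda(g)z).\tag{2}$$
For $\beta=\beta_0$, the open subset $X\setminus D$ consists of the conjugates of $P$ that are opposite to their images under $F$. It is the open Deligne–Lusztig variety in $G/P$ of the pair $(G,F)$.

**2.5.1. Proposition.** **(a)** *The form $\beta_0$ is admissible.*

**(b)** *A general $q$-bic form on $V$ is admissible, and its divisor $D$ is smooth.*

*Proof:* Let $B^-$ be the opposite Borel subgroup. The variety $X$ is the disjoint union of the cells $B^-w[v]$, where $w$ runs through the minimal coset representatives. The codimension of such a cell is the length of $w$, and the linear form $(wv,\cdot)$ has no zero on it. The representatives of length at most $2$ are $1$, $s$, and the $s's$ with $s'$ adjacent to $s$. Therefore:

**(A)** the locus in $X$ where $(v,\cdot)$ and $(sv,\cdot)$ vanish has codimension at least $2$;

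**(B)** the locus where, in addition, all the $(s'sv,\cdot)$ vanish has codimension at least $3$.

Let $e_1=v$ and $e_2=\pm sv$ be the standard basis of $E_0$. For $\gamma\in G$ let $b(\gamma)$ be the $2\times 2$ matrix with entries $(e_i,\gamma e_j)$. By (2), the matrix of $\beta_0$ on $gE_0$ in the basis $ge_1,ge_2$ is $b(\lambda(g))$. As $b(1)=1$, condition 1.1.1 (i) holds.

We check condition 1.1.1 (ii). By (A), the set $b^{-1}(0)$ has codimension at least $2$ in $G$. Let $O$ be the variety of $2\times2$ matrices of rank $1$. It has dimension $3$ and is homogeneous under $\mathbf{SL}_2\times\mathbf{SL}_2$. The morphism $b$ is equivariant for left and right multiplication by the subgroup $\mathbf{SL}_2$ attached to $\alpha$. Thus all its fibres over $O$ have the same dimension.

The matrices in $O$ that define the $(q+1)$-th power of a linear form make up a surface $O'\subset O$. As $b^{-1}(O)$ has codimension at least $1$ in $G$, the set $b^{-1}(O')$ has codimension at least $2$. As $\lambda$ is finite and étale, condition 1.1.1 (ii) follows.

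We check condition 1.1.1 (iii). Let $g[v]\in\Sigma$. The planes $gE_0$ and $gs'E_0$ contain $gv$. Thus (2) shows that $\lambda(g)[v]$ lies in the locus of (B). As the morphism $g\mapsto\lambda(g)[v]$ is flat, condition 1.1.1 (iii) follows. This proves (a).

When $\beta$ varies, the sets $M_{\rm bad}$ and $\Sigma$ are the fibres of schemes that are proper over the vector space of all $q$-bic forms. Thus admissibility is an open condition, and by (a) it holds for general $\beta$. The morphism $[y]\mapsto[y^{(q)}\otimes y]$ is the graph of Frobenius followed by a Segre embedding, so it is a closed immersion. Thus $D$ is smooth for general $\beta$, by Bertini's theorem. $\square$

## 3. The Frobenius map along lines

Until Section 5 we assume that $\beta$ is admissible. The determinant of $\beta|_{\mathcal E}$ is a non-zero section $\delta$ of $N^{q+1}$. Let $\Delta\subset M$ be its divisor.

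In each local basis of $\mathcal E$ we have the map $T$ of Subsection 2.2. By (1), these maps glue to a $q$-linear map $T:\mathcal E\to\mathcal E\otimes N$. Its $j$-th iterate is a $q^j$-linear map
$$T^j:\mathcal E\to\mathcal E\otimes N^{c_j}.$$
Let $U^0\subset U$ be the open set of pairs $([y],E)$ such that $E\notin M_{\rm bad}$ and $Ty\ne0$. It contains $U\setminus\pi^{-1}(\Delta)$. It misses exactly one point of each fibre of $\pi$ over $\Delta\setminus M_{\rm bad}$. Thus it is big. By Lemma 2.2.1 (b) and (c), the rule $([y],E)\mapsto([Ty],E)$ defines a morphism
$$\varphi:U^0\to U^0$$
over $M$, which is bijective on the geometric points of $U\setminus\pi^{-1}(\Delta)$.

We fix an integer $\nu\ge2$ and we consider the dominant morphism
$$\psi:=e\circ\varphi^\nu:U^0\to X .$$

**3.1. Theorem.** **(a)** *We have an equality of divisors on $U^0$:*
$$\psi^*D=q^\nu e^*D+c_\nu\,\pi^*\Delta .\tag{3}$$

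**(b)** *The open subset $U^1\subset U^0$ on which $\psi$ is flat is big in $U$.*

*Proof:* Let $y$ be a local generator of the tautological line subbundle of $\pi^*\mathcal E$ on $U^0$. The vector $T^\nu y$ has no zero and represents $\psi$. Thus $h(T^\nu y)$ is a local equation of $\psi^*D$, and (a) follows from Lemma 2.2.1 (a).

To prove (b), let $R$ be a prime divisor of $U^0$. We check that the closure of $\psi(R)$ has codimension at most $1$ in $X$.

Suppose first that $R\not\subset\pi^{-1}(\Delta)$. As $\varphi$ is injective outside $\pi^{-1}(\Delta)$, the closure of $\varphi^\nu(R)$ is a divisor of $U$. All fibres of $e$ have the same dimension, so its image in $X$ has codimension at most $1$.

Suppose now that $R\subset\pi^{-1}(\Delta)$. Then $R$ is dense in $\pi^{-1}(\Delta')$ for an irreducible component $\Delta'$ of $\Delta$. Let $\Gamma\subset U$ be the closure of $\varphi^\nu(R)$. By Lemma 2.2.1 (c), the set $\varphi^\nu(R)$ has one point $([z],E)$ over each $E\in\Delta'\setminus M_{\rm bad}$, and $\beta(E,z)=0$ at this point. Thus $\Gamma$ has codimension $2$ in $U$, and the relation $\beta(E,z)=0$ holds on all of $\Gamma$.

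Assume that $e(\Gamma)$ has codimension at least $2$. By comparing dimensions we get that this codimension is exactly $2$ and that $\Gamma=e^{-1}(e(\Gamma))$. Then $e(\Gamma)\subset\Sigma$, which contradicts condition 1.1.1 (iii).

Therefore the local ring of $X$ at the image of the generic point of $R$ is a field or a discrete valuation ring. As $\psi$ is dominant, the local ring of $U^0$ along $R$ is torsion free over it, and thus flat. So the open set $U^1$ contains all points of $U^0$ of codimension at most $1$. $\square$

Let $X^1\subset X\setminus D$ be a dense open subset such that for every $x\in X^1$ the following two properties hold:

– the set $e^{-1}(x)\cap U^1$ is big in $e^{-1}(x)$;

– the section $\pi^*\delta$ is not identically zero on $e^{-1}(x)$.

Such a subset exists, by Theorem 3.1 (b) and the theorem on the dimension of general fibres.

**3.2. Lemma.** *Let $x=[y]\in X^1$.*

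**(a)** *For each $j\ge1$, the section $\sigma_j:=y\wedge T^jy$ of $\pi^*N^{c_j-1}$ over $e^{-1}(x)$ is non-zero.*

**(b)** *We have $x\in\psi(e^{-1}(x)\cap U^1)$.*

*Proof:* By Fact 2.3.1 (a), the section $\pi^*\delta$ vanishes along a non-empty divisor of $e^{-1}(x)$. This divisor meets $U^1$. At a point of the intersection we have $T^jy\ne0$ and, by Lemma 2.2.1 (a), $h(T^jy)=0$. As $h(y)\ne0$, the vectors $y$ and $T^jy$ are not proportional there. This proves (a).

As $\nu\ge2$, we have $c_\nu-1\ge1$. Thus $\sigma_\nu$ also vanishes along a non-empty divisor of $e^{-1}(x)$, and this divisor meets $U^1$. At a point of the intersection $T^\nu y$ is a non-zero multiple of $y$. This proves (b). $\square$

Let $Y\subset X$ be a closed subvariety that meets $X^1$. Let $Y^+$ be the closure of $\psi(e^{-1}(Y)\cap U^1)$. It is irreducible, because $e^{-1}(Y)$ is.

**3.3. Proposition.** *We have $Y\subseteq Y^+$. If $Y=Y^+$, then $Y=X$.*

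*Proof:* Lemma 3.2 (b) shows that $Y\cap X^1\subset Y^+$. Thus $Y\subseteq Y^+$.

Suppose that $Y=Y^+$. Let $W:=e^{-1}(Y)$. As $Y$ meets $X^1$, the open subset $W^0:=W\setminus\pi^{-1}(\Delta)$ is dense in $W$. The morphism $\varphi^\nu$ maps the dense subset $W^0\cap U^1$ into $W$. Thus $\varphi^\nu(W^0)\subset W^0$.

Let $u$ be a geometric generic point of $W$. The points $\varphi^{\nu i}(u)$ with $i\ge0$ lie in $W$ and on the fibre of $\pi$ through $u$. We check that they are pairwise distinct. If they are not, then $\varphi^j(u)=u$ for some $j\ge1$, because $\varphi$ is bijective on this fibre. Then $y\wedge T^jy$ vanishes identically on $W$. This contradicts Lemma 3.2 (a), applied to a point of $Y\cap X^1$.

Thus the generic fibre of $W\to\pi(W)$ is infinite, and $\dim W=\dim\pi(W)+1$. As $\pi^{-1}(\pi(W))$ is irreducible of this dimension, it is equal to $W$. From Fact 2.3.1 (b) we get $W=U$. Thus $Y=X$. $\square$

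## 4. Proof of the Main Theorem

Until the end of the proof of part (a), let $m$ be prime to $p$. We choose $\nu\ge2$ such that $m$ divides $c_\nu$, cf. Subsection 2.1. We use the notations of Section 3.

**4.1. A tower of fibrations.** We define inductively smooth varieties $\mathcal Z_i$ over $X^1$ and flat morphisms $t_i:\mathcal Z_i\to X$. Let $\mathcal Z_0:=X^1$ and let $t_0$ be the inclusion. Given $(\mathcal Z_i,t_i)$, let
$$\bar{\mathcal Z}_{i+1}:=\mathcal Z_i\times_{t_i,X,e}U .$$
The first projection $a_{i+1}:\bar{\mathcal Z}_{i+1}\to\mathcal Z_i$ is a Zariski locally trivial fibration with fibre $\Phi$. The second projection $b_{i+1}:\bar{\mathcal Z}_{i+1}\to U$ is flat, as it is a base change of $t_i$. We put
$$\mathcal Z_{i+1}:=b_{i+1}^{-1}(U^1),\qquad t_{i+1}:=\psi\circ b_{i+1}.$$
By Theorem 3.1 (b), the open subset $\mathcal Z_{i+1}$ is big in $\bar{\mathcal Z}_{i+1}$ and $t_{i+1}$ is flat. As $e\circ b_{i+1}=t_i\circ a_{i+1}$, formula (3) gives
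$$t_{i+1}^*D=q^\nu\,a_{i+1}^*t_i^*D+c_\nu\,b_{i+1}^*\pi^*\Delta .\tag{4}$$
We have $t_0^*D=0$. Thus each $t_i^*D$ is divisible by $m$.

Let $x_0\in X^1(k)$ be a general point. For $i\le n$, let $Z_i$ and $\bar Z_i$ be the fibres of $\mathcal Z_i$ and $\bar{\mathcal Z}_i$ over $x_0$. Then $Z_0$ is a point and $\bar Z_{i+1}\to Z_i$ is a Zariski locally trivial fibration with fibre $\Phi$. As $x_0$ is general, $Z_{i+1}$ is big in $\bar Z_{i+1}$ for all $i<n$.

**4.2. Lemma.** *The restriction of $t_n$ to $Z_n$ is dominant.*

*Proof:* Let $Y_i$ be the closure of $t_i(Z_i)$, so that $Y_0=\{x_0\}$. We have
$$b_{i+1}(Z_{i+1})=e^{-1}(t_i(Z_i))\cap U^1,$$
and this set is dense in $e^{-1}(Y_i)$. Thus, if $Y_i$ contains $x_0$, then $Y_{i+1}=Y_i^+$. By induction and Proposition 3.3 we get a chain
$$\{x_0\}=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_n$$
of closed subvarieties, in which $\dim Y_{i+1}>\dim Y_i$ whenever $Y_i\ne X$. Thus $Y_n=X$. $\square$

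**4.3. End of the proof of the Main Theorem.** Let $Z:=Z_n$ and let $t$ be the restriction of $t_n$ to $Z$. By Lemma 4.2 it is dominant, and by (4) the divisor $t^*D$ is divisible by $m$.

The variety $Z$ is obtained from $\bar Z_1=\Phi$ by passing to big open subsets and to Zariski locally trivial fibrations with fibre $\Phi$. Both operations preserve smoothness, rationality, and quasi-projectivity. They preserve simple connectedness, by the purity of the branch locus and the homotopy exact sequence (see [Gr, Exp. X]). They preserve the existence of a very free curve, by Subsection 2.4. This proves (a).

To prove (b), let $m$ be arbitrary. We write $m=p^am'$ with $m'$ prime to $p$, and we apply (a) to $m'$. By Lemma 2.4.1 (b) and the dominance of $t$, any $r$ general points of $X$ lie on a curve $t\circ f$ with $f:\mathbb P^1\to Z$. This curve is not contained in $D$, so it is an $m'$-curve. Its composite with a purely inseparable self-map of $\mathbb P^1$ of degree $p^a$ is an $m$-curve with the same image. $\square$

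**4.4. Proof of Corollary 1.3.** We take $G=\mathbf{SL}_{n+1}$, $V=k^{n+1}$, and $\beta=\beta_0$. Thus $h(y)=\sum y_i^{q+1}$, and $M$ is the Grassmannian of all planes in $V$. We write $m=p^am'$ as above and we apply Subsection 4.1 to $m'$.

For $y,w\in V$ let $A(y,w)$ be the matrix of $\beta$ on the pair $(y,w)$. Let $T$ be attached to this matrix as in Subsection 2.2, and let $(\xi_1,\xi_2)^{\rm t}:=T^\nu\big((1,0)^{\rm t}\big)$. The rule $\Theta(y,w):=\xi_1y+\xi_2w$ defines a polynomial map $V\times V\to V$. By Lemma 2.2.1 (a) we have
$$h(\Theta(y,w))=\det(A(y,w))^{c_\nu}\,h(y)^{q^\nu}.\tag{5}$$
If $u=([y],ky+kw)$ is a point of $U^0$, then $\Theta(y,w)$ is non-zero and represents $\psi(u)$.

Let $\theta_0\in V$ represent $x_0$. We define polynomial maps $\theta_i:V^i\to V$ by $\theta_{i+1}(z,w):=\Theta(\theta_i(z),w)$. By (5), each $h(\theta_i)$ is the $m'$-th power of a polynomial.

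We check by induction on $i\le n$ that there exist a big open subset $\Omega_i\subset V^i$ and a flat surjection $\Omega_i\to Z_i$, such that on $\Omega_i$ the map $\theta_i$ has no zero and represents $t_i$. The case $i=0$ is clear. Given $\Omega_i$, let
$$\Omega':=\{(z,w)\in\Omega_i\times V\mid w\notin k\theta_i(z)\}.$$
As $n\ge2$, it is big in $V^{i+1}$. Taking the plane spanned by $\theta_i(z)$ and $w$ defines a smooth surjection $\Omega'\to\Omega_i\times_XU$, and thus a flat surjection $\Omega'\to\bar Z_{i+1}$. We take $\Omega_{i+1}$ to be the inverse image of $Z_{i+1}$. This ends the induction.

Thus the coordinates of $\theta_n$ have no common factor and, by Lemma 4.2, they define a dominant rational map to $\mathbb P^n$. Let $d:=n(n+1)$. After homogenizing with a new variable $u_0$, we get coprime forms $F_0,\ldots,F_n\in k[u_0,\ldots,u_d]$ of the same degree, a form $H$, and an integer $b\ge0$ such that
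$$\textstyle\sum_i F_i^{q+1}=u_0^bH^{m'} .$$

We replace each $u_j$ by $u_j^m$. This is a finite self-map of $\mathbb P^d$. Thus the $F_i$ remain coprime and still define a dominant rational map. As $k$ is perfect, $H(u_0^m,\ldots,u_d^m)$ is a $p^a$-th power. So the right hand side becomes an $m$-th power.

Finally we restrict to a general linear subspace $\mathbb P^n\subset\mathbb P^d$. It meets the base locus in codimension at least $2$. It meets the fibre through a general point of it in a finite set. Thus the restricted forms are coprime and define a dominant rational self-map of $\mathbb P^n$. In particular, they are algebraically independent. $\square$

**4.5. Proof of Corollary 1.4.** We apply part (a) of the Main Theorem with $m=q+1$, and we write $t^*D=mD'$. The section $t^*h$ trivializes the $m$-th power of the line bundle $t^*\mathcal O_X(1)\otimes\mathcal O_Z(-D')$. The $m$-th roots of this trivialization form a finite étale cover of $Z$, which splits because $Z$ is simply connected. Thus $t^*h$ is the $m$-th power of a section of $t^*\mathcal O_X(1)$. In other words, $t$ lifts to a morphism $Z\to X_\beta$.

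As $D$ is reduced and non-empty, $X_\beta$ is integral. As $X_\beta$ is finite over $X$, the lift is dominant. Thus $X_\beta$ is unirational.

If $\beta$ is general, then $D$ is smooth by Proposition 2.5.1 (b). As $q+1$ is prime to $p$, the cover $X_\beta$ is smooth. Its canonical bundle is the pull-back of $\mathcal O_X(q-\iota)$. $\square$

## 5. Complements

**5.1. Example.** Let $X=\mathbb P^2$ and let $D$ be the Hermitian curve. For $x\in X^1$ the fibre $e^{-1}(x)$ is the pencil of lines through $x$, and it is contained in $U^1$. The divisor $\pi^*\Delta$ has degree $q+1$ on it. By (3), the restriction of $\psi$ to this pencil is a morphism $\mathbb P^1\to\mathbb P^2$ of degree $c_\nu$. It meets $D$ in at most $q+1$ points, and each contact order is a multiple of $c_\nu$. As $c_\nu$ is prime to $p$, this morphism does not factor through Frobenius.

For $\nu=2$ these curves have degree $q+1$ and lift to the Fermat surface of degree $q+1$, which is the setting of [Sh]. The remaining values of $m$ are reached by the higher iterates.

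**5.2. Counterexamples.** **(a)** The Main Theorem fails in dimension $1$. Let $D\subset\mathbb P^1$ consist of $l$ distinct points and let $m$ be prime to $p$. A non-constant $m$-curve is the composite of a purely inseparable map and a separable $m$-curve, say of degree $d$. The Hurwitz formula gives $2d-2\ge ld(1-\frac1m)$. Thus there is no non-constant $m$-curve if $l(1-\frac1m)\ge2$.

**(b)** Admissibility cannot be omitted. Let $X=\mathbb P^2$, $h=y_0^{q+1}+y_1^{q+1}$, and $m=q+1$. If $(f_0:f_1:f_2)$ is an $m$-curve, then $f_0^{q+1}+f_1^{q+1}$ is a $(q+1)$-th power. We get a morphism from $\mathbb P^1$ to a smooth plane curve of degree at least $3$, so $(f_0:f_1)$ is constant. Thus each $m$-curve lies on a line through $(0:0:1)$, and $(X,D,m)$ is not rationally connected.

**5.3. Remark.** The proof changes the line through a point of $X$ without imposing any condition along $\Delta$. It therefore does not apply to the root stacks of the full flag variety $G/B$ along all its boundary divisors. We do not know whether those stacks are rationally connected.
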